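\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\dP}{\delta_p}
\newcommand{\dQ}{\delta_q}
\newcommand{\wh}{^{\wedge}}

\begin{document}

\title[Arithmetic convection equations]{Arithmetic convection equations on
modular curves, in logarithmic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buium and Simanca that classifies
arithmetic convection equations on modular curves. The two logarithmic
derivatives of the Tate parameter are taken as coordinates, so that the
$2$-isogeny of the Tate curve sends monomials to monomials. The theorem then
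follows from one comparison of coefficients and one $2\times2$ determinant.
We also derive their description of the solutions, with bad and with good
reduction, from a single recurrence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
In \cite{pde,pde2} Buium and Simanca studied equations that involve both a
Fermat quotient $\dP$ and a derivation $\dQ$. On modular curves, the linear
equations of their theory are given by isogeny covariant forms of weight $-2$,
and those of order one are called \emph{arithmetic convection equations}. The
work of Buium \cite{difmod} and Barcau \cite{barcau} supplies two such forms
on the ordinary locus: $f^1_q$, which uses only $\dQ$, and $f^1_{p,-2}$, which
uses only $\dP$. The main theorem of \cite{pde2} (Theorem 2.11 there) says
that these two forms are a basis of the space of all convection equations. We
reprove it in \S2, as Theorem \ref{main}.

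The only earlier proof known to us is the original one. It defines Fourier
expansions at an auxiliary level and descends to level one. It adapts an
expansion principle from \cite{book} and a functional equation from
\cite{difmod}. It solves that equation by an induction on all mixed partial
derivatives, using a further lemma of \cite{difmod}. Finally, it quotes the
Fourier expansions of the basic forms.

We keep the idea, due to Buium \cite[\S7]{difmod}, of evaluating on the Tate
curve with parameter $t$ and substituting $t^2$ for $t$. The simplification
comes from the series
\[
X=\frac1p\log\Bigl(1+p\,\frac{\dP t}{t^p}\Bigr),\qquad Y=\frac{\dQ t}{t}.
\]
In \cite{difmod,pde2} they appear as solutions of the functional equation. We
use them as \emph{coordinates}. The equation then reads
\[
F(t^2,2X,2Y)=2F(t,X,Y),
\]
and its only solutions are the linear forms in $X$ and $Y$. That a form is
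determined by $F$ is checked directly on the Weierstrass coefficients. Thus no
level structure, no induction on derivatives, no quoted expansion principle
and no quoted expansion of a differential form is needed. The inputs are the
classical Tate curve and the existence of the two nonzero forms named in the
statement.

In \S3 we also recover the description of the solutions
\cite[Theorems 3.4 and 3.13]{pde2}. There we do quote the published expansions
of the basic forms, since they fix the constants in the statements. The theory
of characters and basic series of \cite{pde} is replaced by a direct
calculation. The results of \cite{pde2} on wave equations and on instability
are not treated.

The individual devices are old. Linearizing a substitution by a change of
variable goes back to Schr\"oder and Koenigs. Lemma \ref{inj} is an explicit
first order case of the compatibility of jet spaces with \'etale maps
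\cite{char}; reduction modulo $p$ is the usual route to expansion principles
\cite{book,saha}. The integrality argument in \S3 is Dwork's \cite{dwork}. For
isogeny covariant forms in several arithmetic directions, see
\cite{saha,miller}.

\subsection{Review of terminology and notation}\label{review}
Fix a prime $p\ge5$. Let $R=(\bZ_p^{ur})\wh$, $K=R[1/p]$ and $k=R/pR$, where
${}\wh$ is $p$-adic completion. Let $\phi$ be the Frobenius automorphism of
$R$, and $\mu(R)$ the group of roots of unity in $R$.

A \emph{prolongation sequence} $S^*$ is a chain $S^0\to S^1\to\cdots$ of
Noetherian $p$-adically complete $R$-algebras with operators
$\dP,\dQ\colon S^n\to S^{n+1}$ compatible with the arrows. Here $\dQ$ is an
$R$-derivation, and $\dP$ is a $p$-derivation \cite{char} extending that of
$R$, so that $\phi(x)=x^p+p\dP x$ is a ring homomorphism. One requires
\begin{equation}\label{comm}
\dQ\dP x=\phi(\dQ x)-x^{p-1}\dQ x .
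\end{equation}
All the sequences that we use are free of $p$-torsion, and then \eqref{comm}
means $\dQ\phi=p\phi\dQ$. For a unit $s$ put
\[
\Psi_p(s)=\frac1p\log\frac{\phi(s)}{s^p},\qquad \Psi_q(s)=\frac{\dQ s}{s}.
\]
Both maps turn products into sums and commute with morphisms of sequences.

Let $\Delta=-16(4a_4^3+27a_6^2)$, and let $E_{p-1}\in\bZ_p[a_4,a_6]$ be the
normalized Eisenstein form, a lift of the Hasse invariant. Each of the rings
\[
M^0=R[a_4,a_6,(\Delta E_{p-1})^{-1}]\wh,\qquad T^0=R((t))\wh,\qquad
\widetilde T^0=R((t))[v,v^{-1}]\wh
\]
starts a standard prolongation sequence. To get its $n$th term, adjoin
indeterminates $\dP^i\dQ^jx$, $1\le i+j\le n$, for each of the displayed
variables $x$, and complete. The operators act on the indeterminates as the
notation and \eqref{comm} prescribe. On $G\in R[[t]]$ they act by
\begin{equation}\label{chain}
\dQ G=G'(t)\,\dQ t,\qquad \phi(G)=G^{\phi}(t^p+p\dP t),
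\end{equation}
where $G^\phi$ is obtained by applying $\phi$ to the coefficients. By the
chain rule, a substitution $x\mapsto s$ for the variables extends to a
morphism of sequences through $\dP^i\dQ^jx\mapsto\dP^i\dQ^js$.

\section{Equations}
This section recalls the objects of \cite{pde2} and proves the classification.

\subsection{Modular forms and isogeny covariance}
Over a $p$-adically complete $R$-algebra $S$, an ordinary elliptic curve with
an invertible $1$-form has a unique model $(y^2=x^3+ax+b,\ dx/y)$ with $(a,b)$
in
\[
\bM_{ord}(S)=\{(a,b)\in S^2:\ \Delta(a,b)E_{p-1}(a,b)\in S^\times\}.
\]
An ordinary \emph{$\{\dP,\dQ\}$-modular form} of order $r$ and weight
$w=\sum_{i\le r}w_i\phi^i\in\bZ[\phi]$ assigns an element $f(a,b)\in S^r$ to
each prolongation sequence $S^*$ and each $(a,b)\in\bM_{ord}(S^0)$. It must
commute with morphisms of sequences and satisfy
\[
f(v^4a,v^6b)=v^wf(a,b),\qquad v\in(S^0)^\times,\quad
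v^w=\textstyle\prod_i\phi^i(v)^{w_i}.
\]
Every $(a,b)$ is the image of $(a_4,a_6)$ under a morphism $M^*\to S^*$, so we
may identify $f$ with the element $f(a_4,a_6)$ of $M^r$.

Suppose that $\sum w_i=-2d$ with $d\in\bZ$. The form $f$ is \emph{isogeny
covariant} if
\[
f(a_1,b_1)=n^{d}f(a_2,b_2)
\]
whenever an isogeny from the first curve to the second has degree $n$ prime to
$p$ and pulls $dx/y$ back to $dx/y$. These forms make up an $R$-module
$I^r_{pq,ord}(R,w)$.

\subsection{The main examples}\label{examples}
The statement of the theorem involves three isogeny covariant forms of order
one.
\begin{enumerate}
\item The Kodaira--Spencer form $f^1_q$, of weight $-2$ \cite[\S4]{difmod}. It
is a nonzero constant multiple of $(2a_4\dQ a_6-3a_6\dQ a_4)/\Delta$
\cite{hurl}.
\item Its arithmetic analogue $f^1_p$, of weight $-1-\phi$
\cite[\S4]{difmod}. This is the obstruction to lifting Frobenius. It is
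nonzero, since on $\bM_{ord}(R)$ it vanishes only at canonical lifts.
\item The invertible form $f^\partial_p$, of weight $\phi-1$ \cite{barcau}.
\end{enumerate}
The last two do not involve $\dQ$. Hence $f^1_{p,-2}=f^\partial_pf^1_p$ is a
nonzero element of $I^1_{pq,ord}(R,-2)$ that does not involve $\dQ$, while
$f^1_q$ is a nonzero element that does not involve $\dP$. Nothing else about
these forms is used in the proof.

\subsection{Fourier expansions}
We normalize the Tate curve as in \cite{pde2}. It is the point
$(A,B)\in\bM_{ord}(T^0)$ given by
\[
A(t)=-\frac{E_4(t)}{48}=-\frac1{48}-5t+\cdots,\qquad
B(t)=-\frac{E_6(t)}{864}=-\frac1{864}+\frac7{12}\,t+\cdots .
\]
Its form $dx/y$ is a constant multiple of the invariant form of $\bG_m$. The
projection $\bG_m/t^{2\bZ}\to\bG_m/t^{\bZ}$ therefore gives an isogeny of
degree $2$ over $T^0$, from the curve $(A(t^2),B(t^2))$ to the curve
$(A(t),B(t))$, that pulls $dx/y$ back to $dx/y$; see
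\cite[\S1.11 and Appendix 1]{Katz}. The \emph{Fourier expansion} of a form $f$
of order $r$ is $f_\infty=f(A,B)\in T^r$.

\begin{lemma}\label{inj}
A form $f$ of order one with $f_\infty=0$ is zero.
\end{lemma}

\begin{proof}
Put $a=v^4A$ and $b=v^6B$ in $\widetilde T^0$. Then $f(a,b)=v^wf_\infty=0$. So
it suffices to show that the map $M^1\to\widetilde T^1$ defined by $(a,b)$ is
injective. Its source is $p$-adically separated and its target has no
$p$-torsion, so we may check this modulo $p$. Since $M^1/pM^1$ is a localized
polynomial ring, the claim is that $a,b,\dP a,\dP b,\dQ a,\dQ b$ are
algebraically independent over $k$ in
\[
C[\dP v,\dP t,\dQ v,\dQ t],\qquad C=k((t))[v,v^{-1}].
\]

The matrix $J=\partial(a,b)/\partial(v,t)$ is invertible over $C$, because
\begin{equation}\label{det}
\det J=v^9(4AB'-6A'B)=v^9\bigl(-\tfrac1{12}+O(t)\bigr).
\end{equation}
By \eqref{chain}, with Taylor's formula modulo $p^2$ in the case of $\phi$, we
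have modulo $p$
\[
\binom{\dQ a}{\dQ b}=J\binom{\dQ v}{\dQ t},\qquad
\binom{\dP a}{\dP b}\in J^{(p)}\binom{\dP v}{\dP t}+C\oplus C,
\]
where $J^{(p)}$ has as entries the $p$th powers of those of $J$. This is an
invertible affine change of variables. Hence $\dP a,\dP b,\dQ a,\dQ b$ are
algebraically independent over $C$.

The elements $a,b\in C$ are in turn algebraically independent over $k$.
Indeed, $b^2/a^3=B^2/A^3\in k((t))$ is nonconstant by \eqref{det}, and
$a=v^4A$ is transcendental over $k((t))$.
\end{proof}

\subsection{Convection equations}
Put $X=\Psi_p(t)$ and $Y=\Psi_q(t)$. Conversely,
\[
\dP t=t^p\,\frac{e^{pX}-1}{p},\qquad \dQ t=tY.
\]
The mutually inverse series $p^{-1}\log(1+px)$ and $p^{-1}(e^{px}-1)$ have
coefficients in $\bZ_p$ that tend to $0$. So this is a change of coordinates:
\[
T^1=T^0[\dP t,\dQ t]\wh=T^0[X,Y]\wh .
\]

\begin{theorem}[Buium--Simanca]\label{main}
The $K$-vector space $I^1_{pq,ord}(R,-2)\otimes K$ has dimension two, with
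basis $f^1_q$, $f^1_{p,-2}$.
\end{theorem}

\begin{proof}
Let $f\in I^1_{pq,ord}(R,-2)$. There is a unique expansion
\[
f_\infty=F(t,X,Y)=\sum_{n\in\bZ,\ i,j\ge0}c_{n,i,j}\,t^nX^iY^j,\qquad
c_{n,i,j}\in R.
\]
The endomorphism $t\mapsto t^2$ of $T^*$ sends $X$ to $\Psi_p(t^2)=2X$ and $Y$
to $\Psi_q(t^2)=2Y$. Covariance under the $2$-isogeny of the Tate curve gives
\[
F(t^2,2X,2Y)=f(A(t^2),B(t^2))=2F(t,X,Y).
\]
Comparing coefficients, we get
\[
c_{n,i,j}=0\quad(n\text{ odd}),\qquad
2c_{2n,i,j}=2^{i+j}c_{n,i,j}\quad(n\in\bZ).
\]
Every $n\ne0$ is an odd number times a power of $2$, so $c_{n,i,j}=0$ for
$n\neq0$. Taking $n=0$ shows that $c_{0,i,j}=0$ unless $i+j=1$. By Lemma
\ref{inj}, therefore, $f\mapsto f_\infty$ embeds $I^1_{pq,ord}(R,-2)$ in
$RX\oplus RY$.

The expansion of $f^1_q$ does not involve $\dP t$, so it is $\gamma Y$ for
some $\gamma\in R$. That of $f^1_{p,-2}$ does not involve $\dQ t$, so it is
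$cX$ for some $c\in R$. Both forms are nonzero, so $c\gamma\ne0$, and their
images are a basis of $KX\oplus KY$.
\end{proof}

\begin{remark}
The same proof applies to every weight $w=-2d+m(\phi-1)$ with $d,m\in\bZ$. The
factor $2$ becomes $2^d$, and $F$ is a homogeneous polynomial of degree $d$ in
$X,Y$. Thus $I^1_{pq,ord}(R,w)\otimes K$ is zero for $d<0$, and for $d\ge 0$
it has the basis $(f^\partial_p)^m(f^1_q)^i(f^1_{p,-2})^{d-i}$, $0\le i\le d$.
\end{remark}

\section{Solutions}
We turn to the solutions; nothing here is needed for Theorem \ref{main}. The
rings $R[[q]]$ and $R((q))\wh$ are constant prolongation sequences, with
$\dQ=q\,d/dq$ and $\phi(q)=q^p$. Fix $\lambda\in R^\times$ and $z\in p\bZ_p$,
and let
\[
f=f^1_q+\lambda f^1_{p,-2}+\lambda z\,f^{1\phi}_{p,-2},\qquad
f^{1\phi}_{p,-2}=(f^\partial_p)^{\phi+2}(f^1_p)^\phi .
\]
This form has weight $-2$. It defines a convection equation if $z=0$, and one
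of the nearby heat equations of \cite{pde2} otherwise.

\subsection{The multiplicative group}
For $\kappa\in R^\times$ define a homomorphism on units by
\[
L_\kappa(u)=\Psi_q(u)+\kappa(1+z\phi)\Psi_p(u).
\]
Define $e_m\in\bZ_p$ by $e_{-1}=0$, $e_0=1$ and
$(1-p^m)e_m=(1-pz)e_{m-1}+pz\,e_{m-2}$ for $m\geq1$. If $\kappa$ is a positive
integer, put
\[
G_\kappa=\{u_\alpha:\alpha\in R\},\qquad
u_\alpha=\exp\sum_{m\ge0}e_m\,\phi^m(\alpha)\frac{q^{\kappa p^m}}{\kappa p^m}.
\]
Otherwise put $G_\kappa=\{1\}$. In the notation of \cite{pde2},
$e_m=b_m(pz,p)$ and $u_\alpha=u^z_{m,\kappa,\alpha}$. The next statement comes
from \cite{pde}; we prove it directly.

\begin{proposition}\label{mult}
The map $L_\kappa$ sends $R^\times$ onto $R$, and its kernel on
$R[[q]]^\times$ is $\mu(R)\,G_\kappa$.
\end{proposition}

\begin{proof}
We have $R[[q]]^\times=R^\times\times(1+qR[[q]])$, and $L_\kappa$ sends the
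two factors into $R$ and $qR[[q]]$. So we treat them separately.

An element of $R^\times$ is uniquely $\zeta\exp(ps)$ with $\zeta\in\mu(R)$ and
$s\in R$. Its image is $\kappa(1+z\phi)(\phi-p)s$. This additive operator in
$s$ is bijective modulo $p$, hence bijective on $R$. That settles the first
factor.

The formula for $L_\kappa$ makes sense on $1+qK[[q]]$, and
$u\mapsto h=\Psi_q(u)=\sum h_nq^n$ is a bijection from this group to
$qK[[q]]$. From $\dQ\phi=p\phi\dQ$ we get
\[
\dQ L_\kappa(u)=\dQ h+\kappa(1+pz\phi)(\phi-1)h .
\]
Since $\dQ$ is injective on $qK[[q]]$, the equation $L_\kappa(u)=0$ says that
\[
(1-n/\kappa)\,h_n=(1-pz)\,\phi(h_{n/p})+pz\,\phi^2(h_{n/p^2})
\qquad(n\ge1),
\]
where terms with nonintegral index are zero. If $\kappa$ is not a positive
integer, this forces $h=0$. If it is one, then $p\nmid\kappa$, and the
equation for $n=\kappa$ reads $0=0$. Then $\alpha=h_\kappa\in K$ is free,
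$h_{\kappa p^m}=e_m\phi^m(\alpha)$, and all other $h_n$ vanish. That is,
$u=u_\alpha$.

If $u\in1+qR[[q]]$, then $h\in R[[q]]$, so $\alpha\in R$. Conversely, let
$\alpha\in R$. Then $h\in qR[[q]]$, and the equation itself gives
\[
\Psi_p(u)=-\sum_{i\ge0}(-z\phi)^i(h/\kappa)\in qR[[q]].
\]
Hence $\phi(u)=u^p(1+pg)$ with $g\in qR[[q]]$. We finish with Dwork's
induction. Suppose that $u\equiv P+sq^n \pmod{q^{n+1}}$, with $n\geq 1$,
$P\in1+qR[q]$ and $s\in K$. Then
\[
psq^n\equiv\phi(P)-P^p(1+pg)\pmod{q^{n+1}}.
\]
The right side lies in $pR[[q]]$, so $s\in R$. Thus $u\in1+qR[[q]]$.
\end{proof}

\subsection{Bad reduction}
Call a pair $(a,b)$ of units of $R[[q]]$ \emph{bad} if
$4a^3+27b^2\in qR[[q]]^\times$. Let $\cU_{bad}$ be the set of bad pairs with
$f(a,b)=0$ in $R((q))\wh$. (The proof below shows that bad pairs are
ordinary.) The basic forms are normalized so that
\begin{equation}\label{norm}
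(f^1_q)_\infty=\gamma Y,\qquad (f^1_p)_\infty=cX,\qquad
(f^\partial_p)_\infty=1,\qquad c,\gamma\in\bZ_p^\times ;
\end{equation}
see \cite[Corollary 7.26]{difmod} and \cite[Theorem 5.1]{barcau}.

\begin{theorem}[Buium--Simanca]\label{bad}
Let $\kappa=c\lambda/\gamma$. There is $\beta\in R^\times$ with
$L_\kappa(\beta)=-1$, and for any such $\beta$,
\[
\cU_{bad}=\bigl\{\bigl(v^4A(\zeta\beta qu),\,v^6B(\zeta\beta qu)\bigr):\
\zeta\in\mu(R),\ u\in G_\kappa,\ v\in R[[q]]^\times\bigr\}.
\]
\end{theorem}

\begin{proof}
Substitution into $\rho(t)=4+27B^2/A^3=2^83^3t+\cdots$ permutes the set
$qR[[q]]^\times$. So the pairs $(v^4A(s),v^6B(s))$, with $s\in qR[[q]]^\times$
and $v\in R[[q]]^\times$, are bad. Conversely, given a bad pair $(a,b)$,
choose $s$ with $\rho(s)=4+27b^2/a^3$. The units $x=a/A(s)$ and $y=b/B(s)$
satisfy $x^3=y^2$. By Hensel's lemma $y/x=v^2$ for a unit $v$, and then
$x=v^4$ and $y=v^6$. So every bad pair has this form.

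By \eqref{norm}, $f_\infty=\gamma L_\kappa(t)$. Substituting $s$ for $t$ gives
\[
f(v^4A(s),v^6B(s))=v^{-2}\gamma L_\kappa(s).
\]
Proposition \ref{mult} provides $\beta$. As $L_\kappa(q)=1$, we have
$L_\kappa(s)=L_\kappa(s/\beta q)$. By the same proposition, this vanishes
exactly when $s/\beta q\in\mu(R)G_\kappa$.
\end{proof}

\subsection{Good reduction}
Let $E_0$ be an ordinary elliptic curve over $k$. Let $\cU_{E_0}$ be the set
of zeros of $f$ in $\bM_{ord}(R[[q]])$ whose curve is isomorphic to $E_0$
modulo $(p,q)$. Let $(A_0,B_0)\in\bM_{ord}(R[[t]])$ be the universal
deformation of $E_0$ with its canonical $1$-form, where $1+t$ is the
Serre--Tate parameter. We prolong $R[[t]]$ as in \S\ref{review}. The values of
$f^1_q$, $f^1_p$, $f^\partial_p$ at $(A_0,B_0)$ are, respectively,
\begin{equation}\label{st}
\gamma_0\Psi_q(1+t),\qquad c_0\Psi_p(1+t),\qquad 1,
\end{equation}
with $\gamma_0\in R^\times$ and $c_0\in\bZ_p^\times$. The first is Katz's
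formula for the Kodaira--Spencer class \cite[Theorem 4.3.1]{KatzST}. For the
second see \cite[Lemma 2.4]{shimura} and \cite[Proposition 8.61]{book}, and
for the third \cite[Proposition 7.2]{serre}.

\begin{theorem}[Buium--Simanca]\label{good}
Let $\kappa=c_0\lambda/\gamma_0$. Then
\[
\cU_{E_0}=\bigl\{\bigl(v^4A_0(u-1),\,v^6B_0(u-1)\bigr):\
u\in G_\kappa,\ v\in R[[q]]^\times\bigr\}.
\]
\end{theorem}

\begin{proof}
By universality, the pairs that reduce to $E_0$ are exactly the pairs
$(v^4A_0(u-1),v^6B_0(u-1))$ with $u\in1+(p,q)$ and $v\in R[[q]]^\times$. By
\eqref{st}, the value of $f$ at such a pair is $v^{-2}\gamma_0L_\kappa(u)$.
The only root of unity in $1+pR$ is $1$, so Proposition \ref{mult} shows that
this value vanishes exactly for $u\in G_\kappa$.
\end{proof}

\end{document}
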